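\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Z}{\mathbf{Z}}

\begin{document}

\title[The genus three splitting of the three-torus]{A short proof of Johnson's theorem on the genus three Heegaard splitting of the three-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnson found eight generators for the mapping class group of the genus three Heegaard splitting of the 3-torus. We give a short proof of his theorem, in which a parity count and the Mayer--Vietoris sequence replace the analysis of stable maps and their graphics. We also observe that one of the eight generators is redundant.
\end{abstract}

\maketitle

\section{Introduction}

For a Heegaard splitting $(\Sigma,H_1,H_2)$ of a closed oriented 3-manifold $M$, let $Mod(M,\Sigma)$ be the group of automorphisms of the pair $(M,\Sigma)$ that preserve the orientation of $M$, up to isotopy through such automorphisms. Its elements may interchange the two handlebodies. Up to isotopy, the 3-torus has only one splitting of genus three~\cite{BO}, and Johnson~\cite{J} obtained generators for its group.

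\begin{Thm}[Johnson]
\label{mainthm}
Let $\Sigma$ be the genus three Heegaard surface of $T^3$. The six automorphisms $\alpha_{ij}$ and the two automorphisms $\sigma$, $\tau$ described in Section~\ref{gensect} generate $Mod(T^3,\Sigma)$.
\end{Thm}

Johnson follows a pair of disjoint meridians through a two-parameter family of circle valued functions on $\Sigma$. To do so, he shows that every suitable generic graphic determines exactly one such pair, derives six moves on graphics from Mather's classification of stable maps between 3-manifolds, and examines how the pair can change. He later treated surface bundles whose monodromy has large displacement~\cite{J2}, but we know of no other proof of Theorem~\ref{mainthm}.

We keep Johnson's plan of following a pair of meridians, but we use no graphics or moves. A parity count shows that each function in the family has a meridian among its level loops, with finitely many exceptions, and that the level loops of an exceptional function cut $\Sigma$ in half. The Mayer--Vietoris sequence then supplies a path along which the pair can be followed. Apart from elementary surface and handlebody topology, we quote Dehn's lemma, the Birman exact sequence, Waldhausen's isotopy theorem and Cerf's general position theorem for two-parameter families of functions. No lemma of~\cite{J} is assumed.

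Several of the ideas have other sources. Labelling parameters by the side on which a level loop compresses goes back to Rubinstein and Scharlemann~\cite{RS}, and was used for bundles in~\cite{CS} and~\cite{BS}. The parity count adapts an argument of Cooper and Scharlemann~\cite{CS}, on which Johnson also relies. Parameters at which no level loop compresses are central to Bachman's topological index theory~\cite{B} and to Iguchi's recent work on $S^3$~\cite{I}, where they are likewise constrained by Euler characteristic.

\section{The generators}
\label{gensect}

Write $T^3=\mathbf{R}^3/\Z^3$, with coordinates $x_1,x_2,x_3$. The indices $i,j,k$ are always distinct. Let $K_1$ be the union of the three coordinate circles through the origin, let $\sigma$ be translation by $(\frac12,\frac12,\frac12)$, and put $K_2=\sigma(K_1)$. Let $H_1$ consist of the points with at least two coordinates in $[-\frac14,\frac14]$ modulo $1$, and put $H_2=\sigma(H_1)$. These are regular neighborhoods of $K_1$ and $K_2$, interchanged by $\sigma$. Their common boundary is $\Sigma$, whose corners we round when smoothness is needed.

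Johnson uses instead the surface equidistant from $K_1$ and $K_2$. Every gradient line of $\sum\cos 2\pi x_i$ outside $K_1\cup K_2$ crosses each of the two surfaces once. Sliding along these lines identifies his picture with ours, compatibly with $\sigma$ and with the tori $x_k=0$ and $x_k=\frac12$.

An automorphism of a handlebody that is the identity on the boundary is isotopic to the identity relative to the boundary. So an element of $Mod(T^3,\Sigma)$ that preserves $H_1$ is determined by its mapping class on $\Sigma$, and we will compute there.

Consider the disks
$$D_1^k=H_1\cap\{x_k=\tfrac12\},\qquad D_2^k=H_2\cap\{x_k=0\},$$
with boundaries $d_1^k$, $d_2^k$, and write $d^k=(d_1^k,d_2^k)$. This pair of loops cuts $\Sigma$ into
$$S_k^+=\Sigma\cap\{0\le x_k\le\tfrac12\},\qquad S_k^-=\Sigma\cap\{-\tfrac12\le x_k\le 0\}.$$
Capping $S_k^\pm$ with the two disks gives the torus $x_k=\pm\frac14$ with two squares pushed out of it. By flattening these squares we identify $S_k^\pm$ with that torus, with one hole at $p_1=(0,0)$, bounded by $d_1^k$, and one at $p_2=(\frac12,\frac12)$, bounded by $d_2^k$.

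The four circles $x_i=\pm\frac14$, $x_k=\pm\frac14$ lie in $\Sigma$, and we call them the \textit{$x_j$-lines}. Each of $S_i^\pm$ contains two of them, and they divide it into an annulus around $p_1$ and an annulus around $p_2$. To \textit{push} $p_1$ in the $x_j$ direction is to spin the first annulus through one full turn. This is a product of opposite Dehn twists along the two lines. Pushing $p_2$ in the same direction gives the inverse product.

The two $x_j$-lines in the flat torus $x_i=\frac14$ cut it into an annulus in $H_1$ and an annulus in $H_2$. Move the interiors of these annuli slightly into the interiors of the handlebodies. The resulting torus crosses $\Sigma$ in just the two lines, so the Dehn twist along it in the positive $x_j$ direction preserves $H_1$ and $H_2$. This twist is Johnson's $\alpha_{ij}$: on homology it is the elementary matrix $e_i\mapsto e_i+e_j$, it fixes two edges of $K_1$, and it reroutes the $x_i$ edge, within $H_1\cap\{x_k=0\}$, to follow the $x_j$ edge first. Put
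$$\beta_{ij}=\sigma\alpha_{ij}\sigma^{-1},$$
the corresponding twist along $x_i=-\frac14$. On $\Sigma$, the map $\alpha_{ij}$ is supported in $S_i^+$ and $\beta_{ij}^{-1}$ is supported in $S_i^-$. Each of these two maps pushes $p_1$ in the positive $x_j$ direction.

Finally, a regular neighborhood of $D_1^i\cup D_2^j$ is a solid torus parallel to the $x_k$ axis. Spinning it once in the positive $x_k$ direction gives the \textit{torus twist} $\tau_{ij}$. The last generator is $\tau=\tau_{12}$.

\section{Torus twists and stabilizers}
\label{twistsect}

Let $G$ be the subgroup generated by the $\alpha_{ij}$ and $\tau$. Our goal is to show that $G$ contains every element that preserves $H_1$.

The four $x_k$-lines cut $\Sigma$ into two four-holed spheres. One of them is a regular neighborhood of $d_1^i\cup d_2^j$, and $\tau_{ij}$ acts on $\Sigma$ by spinning it. It meets each of $S_i^\pm$ in the annulus around $p_1$, and each of $S_j^\pm$ in the annulus around $p_2$. Hence
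\begin{equation}
\label{taueq}
\tau_{ij}=\alpha_{ik}\beta_{ik}^{-1}=\beta_{jk}\alpha_{jk}^{-1}=\tau_{ji}^{-1}.
\end{equation}
Call an $x_1$-line or $x_2$-line \textit{upper} if it lies in $x_3=\frac14$, and \textit{lower} if it lies in $x_3=-\frac14$.

\begin{Lem}
\label{lineslem}
Up to isotopy, $\tau$ takes the lower $x_2$-lines to the upper ones and the upper $x_1$-lines to the lower ones. Moreover, every $\beta_{ij}$ is in $G$.
\end{Lem}

\begin{proof}
On each of $S_1^\pm$, the map $\tau$ pushes $p_1$ in the positive $x_3$ direction. Lift to the $(x_2,x_3)$-plane, where the lifts of $p_1$ have heights in $\Z$ and those of $p_2$ have heights in $\frac12+\Z$. The image of the line of height $-\frac14$ crosses the columns of lifts of $p_1$ at height $\frac34$, and the columns of lifts of $p_2$ at height $-\frac14$. It can be straightened to height $\frac14$ without crossing a hole. So $\tau$ raises the lower $x_2$-lines. In the same way, $\tau^{-1}=\tau_{21}$ raises the lower $x_1$-lines.

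It follows that $\tau\beta_{32}\tau^{-1}=\alpha_{32}^{\pm1}$ and $\tau\alpha_{31}\tau^{-1}=\beta_{31}^{\pm1}$, so $\beta_{31},\beta_{32}\in G$. Equation~\eqref{taueq} with $k=1,2$ now gives $\beta_{21},\beta_{12}\in G$. With $k=3$ it gives $\beta_{13},\beta_{23}\in G$.
\end{proof}

The Birman exact sequence~\cite[Theorem 4.6]{FM} identifies the mapping classes of a torus that fix two marked points $p_1,p_2$, and act trivially on the homology of the closed torus, with the pushes of $p_1$ along elements of $\pi_1(T^2\setminus p_2,p_1)$. This group is generated by the two coordinate loops. The corresponding pushes are given by $\alpha_{ki},\alpha_{kj}$ on $S_k^+$ and by $\beta_{ki}^{-1},\beta_{kj}^{-1}$ on $S_k^-$. Regarding the holes as marked points, we obtain:
\begin{itemize}
\item[$(*)$] Every mapping class of $S_k^+$ or $S_k^-$ that fixes both marked points and acts trivially on the homology of the closed torus is induced by an element of $G$ that is the identity on the other half of $\Sigma$.
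\end{itemize}

\begin{Lem}
\label{stablem}
If $\phi\in Mod(T^3,\Sigma)$ preserves each of $H_1$, $d_1^k$, $d_2^k$, $S_k^+$ and $S_k^-$, then $\phi\in G$.
\end{Lem}

\begin{proof}
Inclusion in $T^3$ identifies the first homology of both capped tori with $\Z e_i\oplus\Z e_j$, and $\phi$ acts on this group by an element of $SL(2,\Z)$. The maps $\alpha_{ij}$ and $\alpha_{ji}$ are twists along lines that miss $d^k$, and their actions generate $SL(2,\Z)$. After composing with them, we may assume that $\phi$ acts trivially on $\Z e_i\oplus\Z e_j$. After applying $(*)$ to each half, we may assume that $\phi$ is a product of $m$ Dehn twists along $d_1^k$ and $n$ Dehn twists along $d_2^k$, for some $m,n\in\Z$.

The loop $d_1^i$ misses $d_1^k$ and crosses $d_2^k$ twice, in opposite directions. Its image under $\phi$ represents $yz^ny^{-1}z^{-n}$ in the free group $\pi_1(H_1)$. Here $z$ is the class of $d_2^k$, a commutator of two free generators, and $y$ consists of half of $d_1^i$ and half of $d_2^k$, so it is homologous to $\pm e_j$. Since $\phi(d_1^i)$ bounds a disk in $H_1$, the elements $y$ and $z^n$ commute. They are then powers of a common element, which forces $n=0$. The same argument in $H_2$ gives $m=0$.
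\end{proof}

In particular, the quarter turn $r$ about the $x_1$ axis is in $G$. Note that $r(d^3)=d^2$, and that $r^2$ preserves $d^3$ while interchanging $S_3^+$ and $S_3^-$.

\section{Defining pairs}
\label{pairsect}

From now on we drop the index $k=3$ and write $D_1$, $D_2$, $d=(d_1,d_2)$ and $S^\pm$. Loops in $\Sigma$ are simple and are considered up to isotopy. A \textit{meridian} of $H_1$ or $H_2$ is an essential loop in $\Sigma$ that bounds a disk in that handlebody.

\begin{Def}
A \textit{defining pair} $c=(c_1,c_2)$ consists of a meridian $c_1$ of $H_1$ and a disjoint meridian $c_2$ of $H_2$. It is \textit{good} if $c=g(d)$ for some $g\in G$.
\end{Def}

The next lemma is a special case of one in~\cite{J}, and this case has a direct proof.

\begin{Lem}
\label{uniquelem}
Let $b$ be a good pair and $c$ a defining pair. If $c_1$ is disjoint from $b_2$, or $c_2$ is disjoint from $b_1$, then $c=b$.
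\end{Lem}

\begin{proof}
We may take $b=d$ and, by symmetry, suppose that $c_1$ misses $d_2$. Make $c_1\cap d_1$ minimal in $\Sigma\setminus d_2$. Each one-holed torus $S^\pm\cup D_1$ is $\pi_1$-injective in $H_1$, since its two generators map to the $x_1$ and $x_2$ edges of $K_1$.

Suppose $c_1$ meets $d_1$. Take a disk in $H_1$ bounded by $c_1$ and meeting $D_1$ only in arcs. An outermost subdisk has its boundary in one of the surfaces $S^\pm\cup D_1$, so this boundary also bounds a disk in that surface. Deleting the part of the latter disk in $D_1$ leaves a bigon between $c_1$ and $d_1$, contrary to minimality.

So $c_1$ lies in one of $S^\pm$ and bounds a disk in $S^\pm\cup D_1$. This disk contains $D_1$ because $c_1$ is essential, and therefore $c_1=d_1$. Now $c_2$ misses $d_1$, and the same argument in $H_2$ gives $c_2=d_2$.
\end{proof}

\begin{Def}
A \textit{bisection} is a collection of disjoint loops in $\Sigma$, each homologically non-trivial in $T^3$, that cuts $\Sigma$ into two pieces, each of Euler characteristic $-2$.
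\end{Def}

\begin{Lem}
\label{bisectlem}
If a bisection $L$ is disjoint from a good pair, then every defining pair disjoint from $L$ is good.
\end{Lem}

\begin{proof}
We may assume that $L$ misses $d$. Separating loops in $S^\pm$ are null-homologous in $T^3$, so the loops of $L$ are non-separating in $S^\pm$. No two are parallel, so each of $S^\pm$ contains at most two of them. If one half contained fewer than two, it would stay connected when cut along $L$, and the piece of $\Sigma$ containing it would have Euler characteristic less than $-2$. Thus $L$ cuts each half into two pairs of pants, and cuts $\Sigma$ into four-holed spheres $P_1\supset d_1$ and $P_2\supset d_2$.

By Lemma~\ref{uniquelem}, every defining pair $c\ne d$ that misses $L$ has $c_1\subset P_2$ and $c_2\subset P_1$. Fix such a pair $c$. It is enough to find a good pair $b\neq d$ that misses $L$, for then $c_1\subset P_2$ is disjoint from $b_2\subset P_1$, and so $c=b$.

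Let $u^\pm\in\Z e_1\oplus\Z e_2$ be the class of the loops of $L$ in $S^\pm$. It is primitive and is defined up to sign. We claim that either $u^+=\pm u^-$, or $u^+,u^-$ form a basis of $\Z e_1\oplus\Z e_2$. The loop $c_1$ is null-homologous in $T^3$, so it is not boundary parallel in $P_2$, and it divides the four boundary loops into two pairs. If it pairs a loop in $S^+$ with a loop in $S^-$, then $u^+=\pm u^-$. Otherwise $c_1\cup d_1$ cuts $\Sigma$ into two twice-holed tori, one containing $L\cap S^+$ and the other $L\cap S^-$. Disjoint disks bounded by $c_1$ and $d_1$ then cut $H_1$ into two solid tori. Their cores are part of a basis for the first homology of $H_1$, which is that of $T^3$. The classes $u^+,u^-$ are primitive and are multiples of these cores, so they equal the cores up to sign. This proves the claim.

Using $\alpha_{12}$ and $\alpha_{21}$, we can therefore arrange that $u^+=e_1$ and that $u^-$ is $e_1$ or $e_2$. In each closed torus, the two loops of $L$ bound an annulus containing $p_1$ but not $p_2$. Isotope it onto the annulus around $p_1$ bounded by the two lines of the same slope, then return $p_1$ and $p_2$ to their places without crossing these lines. By $(*)$, the resulting mapping classes are induced by elements of $G$ that preserve $d$. So we may assume that $L$ consists of lines.

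If $u^-=e_1$, then $L$ consists of the four $x_1$-lines, and we take $b=d^2=r(d)$. If $u^-=e_2$, then $L$ consists of the upper $x_1$-lines and the lower $x_2$-lines. By Lemma~\ref{lineslem}, $\tau(L)$ misses $d$, so $b=\tau^{-1}(d)$ misses $L$. If $\tau$ preserved $d$, it would interchange $S^+$ and $S^-$ by the same lemma, and so it would change the sign of the $x_3$ coordinate in homology. But $\tau$ acts trivially on the homology of $T^3$, so $b\ne d$.
\end{proof}

\section{Height functions}
\label{heightsect}

Theorem~\ref{mainthm} will follow quickly from the next statement, which we prove in Section~\ref{isotopysect}.

\begin{Lem}
\label{keylem}
If $\phi\in Mod(T^3,\Sigma)$ preserves $H_1$ and is isotopic to the identity of $T^3$, then $\phi^{-1}(d)$ is good.
\end{Lem}

A \textit{height function} is a map $f:\Sigma\to S^1$ that is the third coordinate of a smooth embedding $\Sigma\to T^3$ isotopic to the inclusion. By isotopy extension, $f$ is the restriction to $\Sigma$ of a fibration of $T^3$ by tori isotopic to $\{x_3=0\}$. A \textit{level loop} of $f$ is a component of a regular level set that is essential in $\Sigma$. A sufficiently $C^1$-small perturbation of $f$ is again a height function, and retains any given level loop up to isotopy.

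If $f$ has finitely many critical points, its \textit{excess} is the number of critical points minus the number of critical values. Call $f$ \textit{tame} if its excess is at most two and, near each critical point, it has the form $\text{const}\pm u^2\pm v^m$ with $m\in\{2,3,4\}$. The gradient of a tame function has Poincar\'e--Hopf index at least $-1$ at each zero.

We use the following general position theorem of Cerf~\cite[Chapter I, \S3]{C}; see also~\cite{HT} for functions on surfaces.
\begin{quote}
\textit{A smooth family of maps $\Sigma\to S^1$ parametrized by a rectangle has an arbitrarily $C^\infty$-small perturbation in which every map is tame, and the excess equals two at only finitely many parameters.}
\end{quote}
This expresses the fact that each degeneracy, and each coincidence of critical values, costs one parameter. It is usually stated for real valued functions. Its proof by transversality is local in the target and applies equally to $S^1$.

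\begin{Lem}
\label{paritylem}
Let $f$ be a tame height function such that no level loop is a meridian of either handlebody. Then $f$ has excess two, and some of its level loops form a bisection.
\end{Lem}

\begin{proof}
Suppose a level loop bounds a disk in its fiber torus, and choose an innermost such loop. The interior of its disk meets $\Sigma$ only in loops that are inessential in $\Sigma$. Removing these by disk exchanges shows that the level loop is a meridian, a contradiction. So every level loop is essential in its fiber. Its class in the mod $2$ homology of $T^3$ is therefore non-zero, and is the same for all level loops in that fiber.

Choose a regular value in each interval between consecutive critical values, and cut $\Sigma$ along the corresponding level sets. Each resulting component $Y$ has its boundary in two fibers. Its critical points lie on a single level, so their number $n(Y)$ is at most three. By the Poincar\'e--Hopf theorem, $\chi(Y)\ge -n(Y)$.

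Now cut $\Sigma$ along only the essential loops of these level sets. Each resulting piece $R$ consists of a single $Y$ together with the disks bounded by its inessential boundary loops, so
$$0\ \ge\ \chi(R)\ \ge\ \chi(Y)\ \ge\ -n(Y)\ \ge\ -3.$$
The mod $2$ classes of the boundary loops of $R$ sum to zero. If there were an odd number of these loops, exactly one of the two fibers would contribute an odd number, and the sum would be non-zero. So $R$ has an even number of boundary loops, and $\chi(R)$ is $0$ or $-2$.

Since $\chi(\Sigma)=-4$, exactly two pieces have Euler characteristic $-2$ and the others are annuli. Both of the corresponding components $Y$ have $n(Y)\ge2$, so the excess is two. Keeping one of the cutting loops from each parallel family gives a bisection.
\end{proof}

\section{Height functions and isotopies}
\label{isotopysect}

\begin{proof}[Proof of Lemma~\ref{keylem}]
Let $\phi_s$, $s\in[0,1]$, be a smooth isotopy from the identity to $\phi$, and let $\pi_s=x_3\circ\phi_s:T^3\to S^1$. Identify $T^3\setminus(K_1\cup K_2)$ with $\Sigma\times(-1,1)$, so that $\Sigma=\Sigma\times\{0\}$ and $\Sigma\times\{t\}$ approaches $K_1$ as $t\to-1$. Define height functions
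$$f_{s,t}(y)=\pi_s(y,t).$$
The pair $d$ consists of level loops of $f_{0,0}$, and $\phi^{-1}(d)$ consists of level loops of $f_{1,0}$. For $a=1,2$, let $A_a$ be the open set of parameters $(s,t)$ at which some level loop is a meridian of $H_a$.

We first find a rectangle with half of its boundary in each $A_a$. A height function is non-trivial on homology, so each of its regular level sets contains an essential loop. By Dehn's lemma, an essential loop in $\Sigma$ that is null-homotopic in $H_1$ is a meridian. Together with Sard's theorem, this gives a criterion: $(s,t)\in A_1$ whenever $t\le0$ and each fiber of $\pi_s$ over some open interval meets $\Sigma\times\{t\}$ within a union of disjoint disks or balls in $H_1$.

For $s=0,1$, the fibers over values near $\frac12$ meet $H_1$ in a disk, so the criterion holds for all $t\le0$. For any $s$, some fiber of $\pi_s$ meets $K_1$ in a finite set, which we enclose in disjoint open balls in $H_1$. For $s'$ near $s$ and $t$ near $-1$, all nearby fibers of $\pi_{s'}$ meet $\Sigma\times\{t\}$ inside these balls. By compactness, $[0,1]\times\{t\}\subset A_1$ for all $t$ near $-1$. The same arguments apply to $H_2$. So there is a rectangle $Q=[0,1]\times[-t_0,t_0]$ whose boundary is divided by $q_0=(0,0)$ and $q_1=(1,0)$ into a closed arc in $A_1$ and a closed arc in $A_2$.

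Put the family over $Q$ in general position, and from now on let $A_1,A_2\subset Q$ refer to the perturbed family. A small enough perturbation keeps the two arcs in $A_1$ and $A_2$, and keeps the two given pairs of level loops at $q_0$ and $q_1$. By Lemma~\ref{paritylem}, the set $Q\setminus(A_1\cup A_2)$ is finite, and at each of its points some level loops form a bisection. Give these points disjoint open neighborhoods on which their bisections persist, and let $W$ be the union of these neighborhoods.

The open sets $U_1=A_1\cup W$ and $U_2=A_2\cup W$ cover $Q$, and each contains a path from $q_0$ to $q_1$. As $Q$ is contractible, the Mayer--Vietoris map
$$\mathrm{H}_0(U_1\cap U_2)\longrightarrow \mathrm{H}_0(U_1)\oplus \mathrm{H}_0(U_2)$$
is injective. It sends $[q_1]-[q_0]$ to zero, so there is a path from $q_0$ to $q_1$ in $U_1\cap U_2=(A_1\cap A_2)\cup W$.

Each point of $A_1\cap A_2$ has a neighborhood on which some defining pair persists among the level loops. Following the path, we obtain a finite chain of neighborhoods of our two kinds, in which consecutive members are distinct and overlap. It gives a sequence
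$$d=L_0,\ L_1,\ \dots,\ L_n=\phi^{-1}(d)$$
of defining pairs and bisections. Consecutive terms consist of level loops of a single function, so they are disjoint up to isotopy. No two bisections are consecutive, because their neighborhoods are disjoint. Since $L_0$ is good, Lemmas~\ref{uniquelem} and~\ref{bisectlem} show inductively that every defining pair in the sequence is good.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}
\label{mainsect}

We use Waldhausen's theorem~\cite{W} that homotopic automorphisms of a closed orientable Haken 3-manifold are isotopic. For $T^3$, it says that an automorphism acting trivially on first homology is isotopic to the identity.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Take $\phi\in Mod(T^3,\Sigma)$. After composing with $\sigma$ if necessary, $\phi$ preserves $H_1$. Elementary matrices generate $SL(3,\Z)$, so after composing further with a word in the $\alpha_{ij}$, it acts trivially on homology and is isotopic to the identity of $T^3$. By Lemma~\ref{keylem}, $\phi^{-1}(d)=g(d)$ for some $g\in G$. Then $\phi g$ preserves $d_1$ and $d_2$, and one of $\phi g$, $\phi g r^2$ also preserves each of $S^+$ and $S^-$. That element is in $G$ by Lemma~\ref{stablem}, and hence so is $\phi$.
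\end{proof}

The proof shows that the $\alpha_{ij}$ and $\tau$ generate the index two subgroup that preserves each handlebody. Also, equation~\eqref{taueq} gives $\tau=\alpha_{13}\sigma\alpha_{13}^{-1}\sigma^{-1}$, so the six $\alpha_{ij}$ and $\sigma$ already generate $Mod(T^3,\Sigma)$.

\end{document}
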